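\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\slf}{\mathfrak{sl}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Ker}{\operatorname{Ker}}
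\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\Ind}{\operatorname{\mathbb{I}nd}}
\newcommand{\killing}{\kappa^\circ}
\newcommand{\der}{\partial}
\newcommand{\half}{\frac{1}{2}}

\title{A short proof of parabolic induction for affine $\W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Genra proved that an affine $\W$-algebra of a reductive Lie algebra embeds, at every level, into a $\W$-algebra of a Levi subalgebra, provided that the omitted simple roots have degree one. His argument goes through Wakimoto resolutions and screening operators. We prove the same theorem directly on the BRST complex. The homomorphism sets some generators of the complex equal to zero, as in the construction of Braverman, Finkelberg and Nakajima for principal nilpotent elements. Its injectivity, and that of the Miura map, follows from the non-vanishing of one determinant. The argument also allows omitted simple roots of degree one half, at the cost of a $\beta\gamma$-system, when the restricted grading is good.
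\end{abstract}

\maketitle

\section{Introduction}

Fix a complex reductive Lie algebra $\g$, a symmetric invariant bilinear form $\kappa$ on it, and a good grading $\Gamma\colon\g=\bigoplus_{j\in\half\Z}\g_j$ for a nilpotent element $f\in[\g,\g]$. Quantum Drinfeld--Sokolov reduction \cite{FF,KRW} attaches to these data a vertex algebra $\W^\kappa(\g,f;\Gamma)$. It comes with a homomorphism
\begin{align*}
\mu_\kappa\colon\W^\kappa(\g,f;\Gamma)\rightarrow V^{\tau_\kappa}(\g_0)\otimes\Phi(\g_\half),
\end{align*}
the Miura map \cite{KW}. This paper concerns Genra's theorem that $\mu_\kappa$ factors through the $\W$-algebras of suitable Levi subalgebras.

Choose simple roots $\Pi$ of non-negative degree, and write $\Pi_j$ for those of degree $j$. By a Levi subalgebra we mean the standard one $\lf$ attached to a subset $\Pi_\lf\subset\Pi$. Let $L\subset G$ be connected algebraic groups with Lie algebras $\lf\subset\g$, and let $\Gamma_\lf$ be the restriction of $\Gamma$ to $\lf$. With $\killing$ denoting Killing forms, put
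\begin{align*}
\kappa_\lf=\Big(\kappa+\half\killing_\g\Big)\Big|_{\lf}-\half\killing_\lf.
\end{align*}

\begin{lemma}[Lemma \ref{orbit lem}]
If $\Pi\backslash\Pi_\lf\subset\Pi_1$, then $\Gamma_\lf$ is good for the component $f_\lf$ of $f$ in $\lf$, and the orbit $G\cdot f$ is induced from $L\cdot f_\lf$.
\end{lemma}

This lemma and the next statement are due to Genra \cite[Lemma 1.1, Theorem A]{G2}.

\begin{thmA}[Theorem \ref{main thm}]
Assume $\Pi\backslash\Pi_\lf\subset\Pi_1$, and let $\kappa$ be arbitrary.
\begin{enumerate}
\item There is an embedding of vertex algebras
\begin{align*}
\Ind^\g_\lf\colon\W^\kappa(\g,f;\Gamma)\rightarrow\W^{\kappa_\lf}(\lf,f_\lf;\Gamma_\lf).
\end{align*}
\item It satisfies $\mu_\kappa=\mu_{\lf,\kappa_\lf}\circ\Ind^\g_\lf$, where $\mu_{\lf,\kappa_\lf}$ is the Miura map of its target, and no other homomorphism does.
\item If $\lf'$ is a Levi subalgebra containing $\lf$, then $\Ind^\g_{\lf'}$ and $\Ind^{\lf'}_\lf$ are defined, and their composite is $\Ind^\g_\lf$.
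\end{enumerate}
\end{thmA}

The proof in \cite{G2} realizes both $\W$-algebras as joint kernels of screening operators, with the level as a formal parameter, and then specializes the level. It uses Wakimoto resolutions, adapted coordinates on the big cell and the semi-regular bimodule. The comparison with the Miura maps, in Nakatsuka's appendix, uses parabolic BGG resolutions, Fiebig's equivalence and spectral sequences. The injectivity of $\mu_\kappa$ is a further input.

The proof below needs none of these. The only result on $\W$-algebras that we quote is the Kac--Wakimoto presentation of the BRST complex (Proposition \ref{KW prop}), which is already required to define $\mu_\kappa$. The level is fixed throughout, and there are two steps.

First, we filter the complex so that a single term of the differential survives. A determinant then shows that the leading term of a cocycle involves no current from $\g_{<0}$. So $\mu_\kappa$ preserves leading terms and is injective. Second, we send to zero the generators of the complex indexed by roots outside $\lf$. What remains is the complex of $\lf$, and the shift from $\kappa$ to $\kappa_\lf$ comes from splitting a trace into two summands. This gives $\Ind^\g_\lf$, and the identities in (2) and (3) can be read off on generators.

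The idea of the second step belongs to Braverman, Finkelberg and Nakajima \cite[Theorem B.7.1]{BFN}. For principal $f$, they grade the complex by a central element of $\lf$ and take the degree zero component of a cocycle. We show that this works for every good grading allowed in Theorem A. Similar projections give the Miura map in \cite{BT,KW} and the comultiplication of finite $\W$-algebras of type $A$ in \cite[\S11]{BK}. The conclusion of the first step is known: see \cite{F}, \cite[Theorem 5.17]{A}, \cite[\S5]{G1} and \cite{N}, and \cite[\S8]{DKV} for classical $\W$-algebras. The arguments in \cite{A,N} pass through arc spaces of Slodowy slices. Our determinant expresses a fact that underlies those arguments too, namely that a generic element of $\g_0$ acts invertibly on $\g_{>0}$. We apply it to a single polynomial, without determining generators or the associated graded of the $\W$-algebra. The screening realizations in \cite[Theorems C and D]{G2} are of independent interest; we neither use nor reprove them.

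Section \ref{W sec} recalls the complex and carries out the first step. Section \ref{ind sec} carries out the second, proves Theorem A, and extends it to omitted simple roots of degree $\half$. Section \ref{cop sec} deduces the coproducts in type $A$.

\section{Affine $\W$-algebras}\label{W sec}

\subsection{Definitions}\label{def sec}
A grading $\Gamma$ of the Lie algebra $\g$, with the center in degree $0$, is \emph{good} for $f$ if $f\in\g_{-1}$ and $\ad f\colon\g_j\to\g_{j-1}$ is injective for $j\geq\half$ and surjective for $j\leq\half$. The $\g_j$ are the eigenspaces of $\ad x$ for some semisimple $x\in\g$. Take a Cartan subalgebra $\h$ containing $x$, with root system $\Delta$ and root vectors $e_\alpha$. Each $e_\alpha$ is homogeneous. We write $\Delta_j$ and $\Delta_{>0}$ for the sets of roots of degree $j$ and of positive degree, and we choose the simple roots $\Pi$ to have degree $\geq0$. For $u\in\g$, let $u_{\leq0}$, $u_0$, $u_\half$ be its components in $\g_{\leq0}$, $\g_0$, $\g_\half$. Let $c_{u,\beta}^\alpha$ be the coefficient of $e_\alpha$ in $[u,e_\beta]$, and abbreviate $c_{e_\gamma,\beta}^\alpha$ to $c_{\gamma,\beta}^\alpha$.

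Fix a non-degenerate symmetric invariant form $(\cdot|\cdot)$ on $\g$ and put $\chi=(f|\cdot)$. Levi subalgebras carry the restriction of this form. Consider
\begin{align*}
C=V^\kappa(\g)\otimes F_{\mathrm{ch}}(\g_{>0})\otimes\Phi(\g_\half).
\end{align*}
Here $V^\kappa(\g)$ is the universal affine vertex algebra. The second factor has odd generators $\varphi_\alpha,\varphi^\alpha$ $(\alpha\in\Delta_{>0})$ of cohomological degrees $-1,1$, and the third has even generators $\Phi_a$, linear in $a\in\g_\half$. Their singular operator product expansions (OPEs) are
\begin{align*}
\varphi_\alpha(z)\varphi^\beta(w)\sim\frac{\delta_{\alpha,\beta}}{z-w},\qquad
\Phi_a(z)\Phi_b(w)\sim\frac{\chi([a,b])}{z-w}.
\end{align*}
Let $d$ be the $0$-th mode of
\begin{align}\label{d eq}
\sum_{\alpha\in\Delta_{>0}}\big(e_\alpha+\Phi_{(e_\alpha)_{1/2}}+\chi(e_\alpha)\big)\varphi^\alpha
-\half\sum_{\alpha,\beta,\gamma\in\Delta_{>0}}c_{\alpha,\beta}^\gamma:\varphi_\gamma\varphi^\alpha\varphi^\beta:.
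\end{align}
It is an odd derivation of all $n$-th products, commutes with the translation operator $\der$, and has square zero. By definition \cite{KRW}, $\W^\kappa(\g,f;\Gamma)=H(C,d)$.

Let $p_+\colon\g\to\g_{>0}$ be the projection along $\g_{\leq0}$. For $u,v\in\g$ put
\begin{align*}
J^u&=u+\sum_{\alpha,\beta\in\Delta_{>0}}c_{u,\beta}^\alpha:\varphi_\alpha\varphi^\beta:,\\
\tau_\kappa(u,v)&=\kappa(u|v)+\tr_{\g_{>0}}(p_+\circ\ad u\circ p_+\circ\ad v).
\end{align*}
On $\g_0$ the form $\tau_\kappa$ is the usual shifted level $\kappa+\half\killing_\g-\half\killing_{\g_0}$, and $\tau_\kappa(\g_{<0},\g_{\leq0})=0$ for degree reasons. Let $C_+=C_+(\g)$ be the vertex subalgebra of $C$ generated by
\begin{align}\label{gen eq}
J^u\ \ (u\in\g_{\leq0}),\qquad\Phi_a\ \ (a\in\g_\half),\qquad\varphi^\alpha\ \ (\alpha\in\Delta_{>0}).
\end{align}
When we speak of \emph{the generators}, $u$ and $a$ range over the relevant root vectors and, for $u$, a fixed basis of $\h$.

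\begin{prop}[{\cite[(2.5), (2.6), (4.2)--(4.5), Theorem 4.1(c)]{KW}}]\label{KW prop}
\leavevmode
\begin{enumerate}
\item $C_+$ is freely generated by \eqref{gen eq}: the ordered monomials in the negative modes of the generators, applied to $|0\rangle$, form a PBW basis. The singular OPEs among the generators are those of $\Phi(\g_\half)$ and
\begin{align}\label{OPE eq}
\begin{split}
J^u(z)J^v(w)&\sim\frac{J^{[u,v]}(w)}{z-w}+\frac{\tau_\kappa(u,v)}{(z-w)^2},\\
J^u(z)\varphi^\alpha(w)&\sim-\sum_{\beta\in\Delta_{>0}}\frac{c_{u,\beta}^\alpha\,\varphi^\beta(w)}{z-w}.
\end{split}
\end{align}
\item $C_+$ is a subcomplex, with
\begin{align}
\label{dJ eq}
\begin{split}
dJ^u&=\sum_{\beta\in\Delta_{>0}}\Big(:\varphi^\beta J^{[e_\beta,u]_{\leq0}}:-:\varphi^\beta\Phi_{[e_\beta,u]_{1/2}}:\\
&\hspace{30mm}-\chi([e_\beta,u])\varphi^\beta+\tau_\kappa(u,e_\beta)\der\varphi^\beta\Big),
\end{split}\\
\label{dPhi eq}
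d\Phi_a&=\sum_{\beta\in\Delta_{1/2}}\chi([e_\beta,a])\varphi^\beta,\qquad
d\varphi^\alpha=-\half\sum_{\beta,\gamma\in\Delta_{>0}}c_{\beta,\gamma}^\alpha:\varphi^\beta\varphi^\gamma:.
\end{align}
\item The inclusion $C_+\subset C$ identifies $H(C,d)$ with $H^0(C_+,d)$.
\end{enumerate}
\end{prop}

In \cite{KW}, $C_+$ is called $\mathcal{C}^-$ and $\g$ is simple. The reductive case follows by taking tensor products, since the center and the simple ideals of $\g$ are mutually orthogonal for every invariant form. As $C_+$ has no part of negative cohomological degree,
\begin{align}\label{W eq}
\W^\kappa(\g,f;\Gamma)=\Ker(d\colon C_+^0\to C_+^1),\qquad
C_+^0=V^{\tau_\kappa}(\g_{\leq0})\otimes\Phi(\g_\half).
\end{align}

\subsection{Miura maps}\label{Miura sec}
The assignment $J^u\mapsto J^{u_0}$, $\Phi_a\mapsto\Phi_a$ defines a homomorphism $\pr_0$ from $C_+^0$ onto its subalgebra $V^{\tau_\kappa}(\g_0)\otimes\Phi(\g_\half)$. The \emph{Miura map} $\mu_\kappa$ is the restriction of $\pr_0$ to $\W^\kappa(\g,f;\Gamma)$.

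Give the generators the \emph{orders}
\begin{align*}
|J^u|=2,\qquad|\Phi_a|=1,\qquad|\varphi^\alpha|=0.
\end{align*}
Let $F_s\subset C_+$ be spanned by the monomials $X^1_{(-n_1)}\cdots X^r_{(-n_r)}|0\rangle$ in the generators with $n_i\geq1$ and $\sum_i|X^i|\leq s$. This filtration is increasing and exhaustive, and $F_{-1}=0$.

We recall the usual PBW description of $\gr C_+$. Each singular term in the OPE of two generators $X,Y$ has order less than $|X|+|Y|$. Hence reordering a monomial changes it, up to sign, by terms of lower order, and $X_{(n)}F_s\subset F_{s+|X|-1}$ for $n\geq0$. Moreover, the $(-1)$-st mode of the field of the above monomial is $X^1_{(-n_1)}\cdots X^r_{(-n_r)}$ plus products of modes of $X^1,\dots,X^r$ that contain a non-negative mode. By Proposition \ref{KW prop}(1), the normally ordered product therefore makes $\gr C_+$ the free supercommutative algebra on the elements $\der^nX$, where $n\geq0$ and $X$ is a generator. In particular,
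\begin{align*}
R=\gr C_+^0=\C[\der^nJ^u,\der^n\Phi_a]
\end{align*}
is a polynomial ring, and $\gr C_+^1$ is a free $R$-module with basis $\{\der^n\varphi^\alpha\}$.

By \eqref{dJ eq} and \eqref{dPhi eq}, $d$ preserves the filtration. It induces a derivation $\delta\colon R\to\gr C_+^1$ that commutes with $\der$ and is given by
\begin{align}\label{delta eq}
\delta J^u=\sum_{\beta\in\Delta_{>0}}J^{[e_\beta,u]_{\leq0}}\,\varphi^\beta,\qquad\delta\Phi_a=0.
\end{align}
Neither $\kappa$ nor $f$ appears in \eqref{delta eq}.

\begin{lemma}\label{symbol lem}
If $P\in R$ and $\delta P=0$, then $P$ involves none of the variables $y_{\gamma,n}=\der^nJ^{e_{-\gamma}}$ with $\gamma\in\Delta_{>0}$, $n\geq0$.
\end{lemma}
\begin{proof}
Suppose that it involves some of them. Let $j>0$ be the largest degree of a root $\gamma$ that occurs in this way. Let $n$ be the largest integer such that $y_{\gamma,n}$ occurs in $P$ for some $\gamma\in\Delta_j$.

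Fix $\alpha\in\Delta_j$. We compute the coefficient of $\der^n\varphi^\alpha$ in $\delta P=\sum_y(\der P/\der y)\,\delta y$, where $y$ runs over the variables occurring in $P$. The variables $\der^m\Phi_a$ contribute nothing. Let $y=\der^mJ^u$ with $u\in\g_{-i}$, so that $0\leq i\leq j$. The part of $\delta y$ that involves $\varphi^\alpha$ and its derivatives is
\begin{align*}
\der^m\big(J^{[e_\alpha,u]_{\leq0}}\,\varphi^\alpha\big).
\end{align*}
If $i<j$, this is zero because $[e_\alpha,u]\in\g_{>0}$. If $i=j$, then $m\leq n$, and $\der^n\varphi^\alpha$ can appear only for $m=n$, with coefficient $J^{[e_\alpha,u]}$. We obtain the linear system
\begin{align*}
\sum_{\gamma\in\Delta_j}J^{[e_\alpha,e_{-\gamma}]}\,\frac{\der P}{\der y_{\gamma,n}}=0\qquad(\alpha\in\Delta_j).
\end{align*}
The diagonal entries of its matrix are $J^{h_\alpha}$, where $h_\alpha=[e_\alpha,e_{-\alpha}]\in\h\backslash\{0\}$. Every other entry is zero or a multiple of a variable $J^{e_\beta}$ with $\beta\in\Delta_0$. Setting those variables to zero turns the determinant into $\prod_{\alpha\in\Delta_j}J^{h_\alpha}\neq0$. So the determinant is a non-zero element of the domain $R$, and $\der P/\der y_{\gamma,n}=0$ for all $\gamma\in\Delta_j$. This contradicts the choice of $j$ and $n$.
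\end{proof}

\begin{prop}\label{Miura prop}
The map $\mu_\kappa$ is injective for every $\kappa$.
\end{prop}
\begin{proof}
Let $w\in C_+^0$ be a non-zero cocycle, say $w\in F_s\backslash F_{s-1}$, and let $P\in R$ be its class in $F_s/F_{s-1}$. Then $P\neq0$ and $\delta P=0$. The map $\pr_0$ preserves the filtration and acts on $R$ by setting all $y_{\gamma,n}$ to zero. By Lemma \ref{symbol lem} it fixes $P$. Thus $\mu_\kappa(w)$ also has class $P$, and is non-zero.
\end{proof}

For example, for $\slf_2$ with standard basis $e,h,f$ at level $k$, the element $J^f-\frac14:J^hJ^h:-\frac{k+1}{2}\der J^h$ is a cocycle. Its class in $R$ is $-\frac14(J^h)^2$, whatever $k$ is.

\section{Parabolic inductions}\label{ind sec}

Let $\lf$ be a Levi subalgebra with root system $\Delta_\lf$. Write $\g=\uf_-\oplus\lf\oplus\uf_+$, where $\uf_+$ (resp.\ $\uf_-$) is spanned by the $e_\alpha$ with $\alpha\notin\Delta_\lf$ positive (resp.\ negative). Let $\p_-=\lf\oplus\uf_-$, and let $q\colon\p_-\to\lf$ be the projection, which is a homomorphism of graded Lie algebras.

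In Sections \ref{orbit sec}--\ref{proof sec} we assume $\Pi\backslash\Pi_\lf\subset\Pi_1$. A positive root outside $\Delta_\lf$ then involves a simple root of degree $1$, so $\uf_+\subset\g_{\geq1}$ and $\uf_-\subset\g_{\leq-1}$. Consequently
\begin{align}
\label{dec eq}&\g_0=\lf_0,\qquad\g_{\leq0}=\lf_{\leq0}\oplus\uf_-,\qquad\g_{>0}=\lf_{>0}\oplus\uf_+,\\
\label{half eq}&\g_\half=\lf_\half.
\end{align}
In particular $f\in\p_-$, and we put $f_\lf=q(f)$.

\subsection{Induced nilpotent orbits}\label{orbit sec}
For a nilpotent orbit $\Oc_\lf$ in $\lf$, the induced orbit $\ind^\g_\lf\Oc_\lf$ of Lusztig and Spaltenstein \cite{LS} is the unique nilpotent orbit in $\g$ that meets $\Oc_\lf+\uf_-$ in a dense subset.

\begin{lemma}\label{orbit lem}
The element $f_\lf$ is nilpotent and lies in $[\lf,\lf]$, the grading $\Gamma_\lf$ is good for it, and $G\cdot f=\ind^\g_\lf(L\cdot f_\lf)$.
\end{lemma}
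\begin{proof}
The element $f_\lf\in\lf_{-1}$ is a combination of negative root vectors of $\lf$, which gives the first claim. The center of $\lf$ lies in $\h\subset\lf_0$. For $j\leq\half$ we have $\g_j\subset\p_-$, and applying $q$ to $[f,\g_j]=\g_{j-1}$ gives $[f_\lf,\lf_j]=\lf_{j-1}$. For $j\geq\half$, the map $\ad f_\lf\colon\lf_j\to\lf_{j-1}$ is injective, since its transpose with respect to $(\cdot|\cdot)$ is the surjection $-\ad f_\lf\colon\lf_{1-j}\to\lf_{-j}$. So $\Gamma_\lf$ is good.

The parabolic subgroup with Lie algebra $\p_-$ acts on the irreducible variety $L\cdot f_\lf+\uf_-$, and the orbit of $f$ has tangent space $[\p_-,f]$. This space contains $[\g_{\leq\half},f]=\g_{<0}\supset\uf_-$, and $q$ maps it onto $[\lf,f_\lf]$. The orbit therefore has dimension $\dim L\cdot f_\lf+\dim\uf_-$ and is dense.
\end{proof}

\subsection{A morphism of complexes}
Let $(C_+(\lf),d_\lf)$, $\chi^\lf$ and $\tau^\lf_{\kappa_\lf}$ be the objects of Section \ref{def sec} for the data $\lf,f_\lf,\Gamma_\lf,\kappa_\lf$. We use the same Cartan subalgebra and root vectors as for $\g$.

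\begin{lemma}\label{level lem}
For $u,v\in\lf$ we have $\chi(u)=\chi^\lf(u)$ and $\tau_\kappa(u,v)=\tau^\lf_{\kappa_\lf}(u,v)$.
\end{lemma}
\begin{proof}
The first equality holds because $f-f_\lf\in\uf_-$ is orthogonal to $\lf$. The operator $p_+\circ\ad u$ preserves both summands of $\g_{>0}=\lf_{>0}\oplus\uf_+$ and acts on $\uf_+$ as $\ad u$. Hence
\begin{align*}
\tau_\kappa(u,v)=\kappa(u|v)+\tr_{\uf_+}(\ad u\circ\ad v)+\tr_{\lf_{>0}}(p_+\circ\ad u\circ p_+\circ\ad v).
\end{align*}
The $\lf$-modules $\uf_+$ and $\uf_-$ are dual, so $(\killing_\g-\killing_\lf)(u|v)=2\tr_{\uf_+}(\ad u\circ\ad v)$. The first two terms on the right thus add up to $\kappa_\lf(u|v)$.
\end{proof}

\begin{prop}\label{proj prop}
There is a homomorphism of vertex superalgebras $\pr^\g_\lf\colon C_+(\g)\to C_+(\lf)$ such that
\begin{align}\label{proj eq}
J^u\mapsto J^{q(u)},\qquad\Phi_a\mapsto\Phi_a,\qquad
\varphi^\alpha\mapsto\begin{cases}\varphi^\alpha&(\alpha\in\Delta_\lf),\\0&(\alpha\notin\Delta_\lf).\end{cases}
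\end{align}
It satisfies $\pr^\g_\lf\circ\,d=d_\lf\circ\pr^\g_\lf$.
\end{prop}
\begin{proof}
For a root $\alpha$, let $\hgt_\lf\alpha$ be the sum of its coefficients at the simple roots in $\Pi\backslash\Pi_\lf$. It vanishes exactly on $\Delta_\lf$. Assign weights by
\begin{align*}
\wt e_\alpha=\wt\varphi_\alpha=-\hgt_\lf\alpha,\qquad\wt\varphi^\alpha=\hgt_\lf\alpha,\qquad\wt\h=\wt\Phi_a=0.
\end{align*}
The OPEs defining $C$ are homogeneous, so this is a grading of $C$ with $\wt(A_{(n)}B)=\wt A+\wt B$. Every term of \eqref{d eq} has weight $\geq0$, so $d$ does not lower the weight.

A generator $J^u$ has the same weight as $u$. By \eqref{dec eq}, all generators of $C_+(\g)$ have weight $\geq0$, and those of positive weight are exactly those sent to zero in \eqref{proj eq}. Thus $C_+(\g)=C_+[0]\oplus I$, where the part $C_+[0]$ of weight zero is a subalgebra and the part $I$ of positive weight is a $d$-stable ideal.

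By Proposition \ref{KW prop}(1) and \eqref{half eq}, $C_+[0]$ is freely generated by
\begin{align*}
J^u\ \ (u\in\lf_{\leq0}),\qquad\Phi_a\ \ (a\in\lf_\half),\qquad\varphi^\alpha\ \ (\alpha\in\Delta_\lf\cap\Delta_{>0}).
\end{align*}
By \eqref{OPE eq} and Lemma \ref{level lem}, these have the same OPEs as the free generators of $C_+(\lf)$ with the same names. Hence $C_+[0]\simeq C_+(\lf)$, and the projection along $I$ is the required homomorphism.

Both $\pr^\g_\lf\circ\,d$ and $d_\lf\circ\pr^\g_\lf$ are odd derivations along $\pr^\g_\lf$, and both vanish on $I$. It remains to compare them on the generators of weight zero. Apply $\pr^\g_\lf$ to \eqref{dJ eq} or \eqref{dPhi eq} for such a generator. A summand with a summation index outside $\Delta_\lf$ contains the corresponding $\varphi^\beta$, $\varphi^\gamma$ or $\der\varphi^\beta$, and is killed. In the other summands all brackets are taken in $\lf$. By Lemma \ref{level lem}, they are precisely the summands of the same formula for $d_\lf$.
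\end{proof}

\subsection{Parabolic inductions}\label{proof sec}

\begin{theorem}\label{main thm}
For every $\kappa$, the map $\pr^\g_\lf$ restricts to an injective homomorphism
\begin{align*}
\Ind^\g_\lf\colon\W^\kappa(\g,f;\Gamma)\rightarrow\W^{\kappa_\lf}(\lf,f_\lf;\Gamma_\lf).
\end{align*}
It is characterized by $\mu_\kappa=\mu_{\lf,\kappa_\lf}\circ\Ind^\g_\lf$. For every Levi subalgebra $\lf'\supset\lf$, the maps $\Ind^\g_{\lf'}$ and $\Ind^{\lf'}_\lf$ are defined, and $\Ind^\g_\lf=\Ind^{\lf'}_\lf\circ\Ind^\g_{\lf'}$.
\end{theorem}
\begin{proof}
By Proposition \ref{proj prop}, $\pr^\g_\lf$ takes $0$-cocycles to $0$-cocycles. In view of \eqref{W eq}, this defines $\Ind^\g_\lf$.

The two Miura maps have the same target, by \eqref{dec eq}, \eqref{half eq} and Lemma \ref{level lem}. Let $\pr_0^\lf$ be the map $\pr_0$ for $\lf$. Since $q(u)_0=u_0$ for $u\in\g_{\leq0}$, the homomorphisms $\pr_0$ and $\pr_0^\lf\circ\pr^\g_\lf$ agree on the generators of $C_+^0(\g)$. Hence $\mu_\kappa=\mu_{\lf,\kappa_\lf}\circ\Ind^\g_\lf$. Proposition \ref{Miura prop} for $\g$ now shows that $\Ind^\g_\lf$ is injective. The same proposition for $\lf$ shows that this identity determines $\Ind^\g_\lf$.

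Finally, let $\lf'\supset\lf$. Both $\Pi\backslash\Pi_{\lf'}$ and $\Pi_{\lf'}\backslash\Pi_\lf$ lie in $\Pi\backslash\Pi_\lf\subset\Pi_1$, so the two maps are defined. The definitions give $(f_{\lf'})_\lf=f_\lf$ and $(\kappa_{\lf'})_\lf=\kappa_\lf$. By \eqref{proj eq}, $\pr^\g_\lf$ and $\pr^{\lf'}_\lf\circ\pr^\g_{\lf'}$ agree on generators, and so they are equal.
\end{proof}

This proves Theorem A.

\subsection{Omitted roots of degree $\half$}
Now assume only that $\Pi_0\subset\Pi_\lf$. Then $\uf_+\subset\g_{>0}$ and $\uf_-\subset\g_{<0}$, so \eqref{dec eq} holds and $f_\lf=q(f)$ is defined, but \eqref{half eq} may fail. Suppose that $\Gamma_\lf$ is good for $f_\lf$. Lemma \ref{level lem} remains valid, as its proof uses only \eqref{dec eq}. By goodness, the form $\chi([\cdot,\cdot])$ is non-degenerate on both $\g_\half$ and $\lf_\half$. Let $\mf$ be the orthogonal complement of $\lf_\half$ in $\g_\half$. Then $\Phi(\g_\half)=\Phi(\lf_\half)\otimes\Phi(\mf)$, where $\Phi(\mf)$ is a $\beta\gamma$-system of rank $\half\dim\mf$.

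\begin{prop}
Suppose that $\Pi_0\subset\Pi_\lf$ and that $\Gamma_\lf$ is good for $f_\lf$. For every $\kappa$ there is a unique homomorphism
\begin{align*}
\W^\kappa(\g,f;\Gamma)\rightarrow\W^{\kappa_\lf}(\lf,f_\lf;\Gamma_\lf)\otimes\Phi(\mf)
\end{align*}
whose composite with $\mu_{\lf,\kappa_\lf}\otimes\Id$ is $\mu_\kappa$. It is injective.
\end{prop}
\begin{proof}
Use the weights in the proof of Proposition \ref{proj prop}. The only change is that the $\Phi_a$ with $a\in\mf$ are additional generators of weight zero, so that $C_+[0]\simeq C_+(\lf)\otimes\Phi(\mf)$. For such $a$, formula \eqref{dPhi eq} gives $d\Phi_a\in I$, because $\chi([\lf_\half,a])=0$. The projection along $I$ therefore intertwines $d$ with $d_\lf\otimes\Id$. Its restriction to $0$-cocycles is the desired map. As in Theorem \ref{main thm}, compatibility with the Miura maps is checked on generators, and Proposition \ref{Miura prop} gives injectivity and uniqueness.
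\end{proof}

For $\lf=\g_0$ this is the Miura map, and for $\Pi\backslash\Pi_\lf\subset\Pi_1$ it is $\Ind^\g_\lf$.

\section{Coproducts}\label{cop sec}

We end by recovering the coproducts of \cite[Theorem B(1)--(3)]{G2}. Let $\pi$ be a pyramid with $N$ boxes in the sense of \cite{BK}, numbered down the columns from left to right, and let $\operatorname{col}(i)$ be the column of box $i$. Let $f_\pi\in\gl_N$ be the sum of the matrix units $e_{i,j}$ such that box $i$ is the right neighbor of box $j$. The grading $\Gamma_\pi$ given by $\deg e_{i,j}=\operatorname{col}(j)-\operatorname{col}(i)$ is good for $f_\pi$ \cite{EK}. Take $(u|v)=\tr(uv)$, and write $\W^k(\gl_N,\pi)$ for $\W^\kappa(\gl_N,f_\pi;\Gamma_\pi)$ with $\kappa(u|v)=k\tr(uv)+\tr(u)\tr(v)$.

\begin{cor}
Cut $\pi$ between two adjacent columns into pyramids $\pi_1,\pi_2$ with $N_1,N_2$ boxes. For $k\in\C$, define $k_1,k_2$ by $k+N=k_1+N_1=k_2+N_2$. There is a unique homomorphism
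\begin{align*}
\W^k(\gl_N,\pi)\rightarrow\W^{k_1}(\gl_{N_1},\pi_1)\otimes\W^{k_2}(\gl_{N_2},\pi_2)
\end{align*}
compatible with the Miura maps. These homomorphisms are injective and coassociative.
\end{cor}
\begin{proof}
Take $\lf=\gl_{N_1}\oplus\gl_{N_2}$. The omitted simple root has root vector $e_{N_1,N_1+1}$, of degree $1$, and $f_\lf=f_{\pi_1}+f_{\pi_2}$. We have $(\kappa+\half\killing_{\gl_N})(u|v)=(k+N)\tr(uv)$, and this form restricts to $\kappa_\lf+\half\killing_\lf$ on $\lf$. So $\kappa_\lf$ is the orthogonal sum of the forms of levels $k_1$ and $k_2$, and Theorem \ref{main thm} applies. If $\pi$ is cut into three pieces, both iterated coproducts equal $\Ind^{\gl_N}_\lf$ for the Levi subalgebra $\lf$ with three blocks.
\end{proof}

\end{document}
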